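# Difference sets avoiding sums of two squares or odd powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of $\{1,\dots,N\}$ with no nonzero difference equal to a sum of two squares has $O_\varepsilon(N^{11/15+\varepsilon})$ elements. A subset with no nonzero cube difference has $O_\varepsilon(N^{11/12+\varepsilon})$ elements. The best previous exponents were $7/8$ and $59/60$. For every odd $k\ge3$, forbidding $k$th powers saves more than $k^{-3}$ in the exponent. We also show that the van der Corput method cannot go below exponent $3/5$ for sums of two squares. The main tool is a large sieve inequality for extremal sets.

## 1. Introduction

For $\mathcal H\subset\mathbb N$, let $D(\mathcal H,N)$ be the largest size of a set $A\subset\{1,\dots,N\}$ with $(A-A)\cap\mathcal H=\emptyset$. Let $\mathcal S$ be the set of positive sums of two squares, and $\mathcal P_k$ the set of positive $k$th powers. Estimating $D$ for these sets is the quantitative Furstenberg–Sárközy problem.

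### Previous results

**Sums of two squares.** Rice [Ri] proved $D(\mathcal S,N)\ll Ne^{-c\sqrt{\log N}}$. The best known bounds are
$$N^{1/2}\ll D(\mathcal S,N)\ll_\varepsilon N^{7/8+\varepsilon},$$
due to Younis [Y] and to Fan and Lott [FL] respectively.

**Cubes.** The best known upper bound is $D(\mathcal P_3,N)\ll_\varepsilon N^{59/60+\varepsilon}$, due to Fan, Lott, Magyar, Matolcsi and Ruzsa [FLMMR]. Lewko [L] proved $D(\mathcal P_3,N)\gg N^{0.8616}$.

**Higher powers.** A preprint of OpenAI [O] gives $D(\mathcal P_k,N)\ll N^{1-c_k}$ for every $k$, with extremely small $c_k$. According to [FLMMR], its parameters give $c_3<(1201!)^{-48001}$.

### New results

**Theorem 1.** For every $\varepsilon>0$, we have $D(\mathcal S,N)\ll_\varepsilon N^{11/15+\varepsilon}$.

**Theorem 2.** Let $k\ge3$ be odd and put $w_k=\min\{2^{k-1},k(k-1)\}$. For every $\varepsilon>0$,
$$D(\mathcal P_k,N)\ll_{k,\varepsilon}N^{1-1/(kw_k)+\varepsilon}.$$
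In particular, $D(\mathcal P_3,N)\ll_\varepsilon N^{11/12+\varepsilon}$.

The saving in Theorem 2 is the full minor-arc saving in the Weyl bound (W) below. The same bound holds for the values of any nonzero integral form of odd degree $k$, including norm forms. Indeed, such a form takes all values $cx^k$ for some $c>0$, and one splits $A$ into classes modulo $c$.

Krachun [Kr] proved $D(\mathcal P_2,N)\gg N^{0.7527}$. Theorem 1 therefore shows that forbidding sums of two squares is polynomially more restrictive than forbidding squares:
$$D(\mathcal S,N)\ll N^{-1/60}D(\mathcal P_2,N).$$

The papers [FL] and [FLMMR] use the van der Corput method. One constructs a polynomial
$$P(\theta)=a_0+\sum_{n\in\mathcal H,\ n\le N}a_n\cos2\pi n\theta,\qquad P\ge0,\quad P(0)=1,\tag{1}$$
and deduces $D(\mathcal H,N)\ll a_0N$. We show that this method cannot match Younis's construction.

**Theorem 3.** For $\mathcal H=\mathcal S$, every polynomial (1) has $a_0\gg_\varepsilon N^{-2/5-\varepsilon}$.

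We do not determine the true exponents of $D(\mathcal S,N)$ or $D(\mathcal P_k,N)$. Those problems remain open.

### The idea

Elsholtz and Frei [EF] bound progressions in the values of a norm form by using simultaneously all primes $p$ with the property
$$n\in\mathcal H,\quad p\mid n\quad\Longrightarrow\quad p^2\mid n.\tag{2}$$
We use this idea on the Fourier side. For $\mathcal H=\mathcal S$, property (2) forces a polynomial (1) to have large mass on the fractions $a/p^2$, for every $p\equiv3\pmod4$. The difference problem is thus tied to the large sieve with square moduli. This gives Theorem 3 directly, and it identifies the estimate needed for Theorems 1 and 2.

For those theorems we make our kernel essentially nonnegative only near fractions with very small denominators. We then show that an *extremal* set has too little Fourier mass at the remaining fractions to exploit the negative values. The main new step is Lemma 5, which transfers a large sieve bound from one scale to smaller scales. It is in the spirit of global hypercontractivity [KLLM] and the level-$d$ inequality of Green and Sawhney [GS], but uses neither result.

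The kernel for $\mathcal S$ and its sector argument are adapted from [FL]. The local weights for odd powers extend those for cubes in [FLMMR], which go back to Matolcsi and Ruzsa. The use of elliptic curves in Lemma 6 follows Konyagin [Ko].

### Notation and quoted results

Write $e(x)=e^{2\pi ix}$. Denominators of elements of $\mathbb Q/\mathbb Z$ are always reduced. The number of distinct primes dividing $q$ is $\omega(q)$. For $G(x)=\sum c_\alpha e(\alpha x)$, put $\|G\|^2=\sum|c_\alpha|^2$. We use the divisor bound, standard facts on quadratic Gauss sums, and the following results.

**(LS)** *The large sieve.* If the frequencies of $G$ are $\delta$-separated modulo 1 and $I$ is an interval of integers, then $\sum_{x\in I}|G(x)|^2\ll(|I|+\delta^{-1})\|G\|^2$.

**(W)** [V, Lemma 2.4], [B, Theorem 5]. Let $f$ be a real polynomial of degree $k\ge3$ with leading coefficient $\theta$. If $(a,q)=1$ and $|\theta-a/q|\le q^{-2}$, then
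$$\sum_{x\le y}e(f(x))\ll_{k,\varepsilon} y^{1+\varepsilon}(q^{-1}+y^{-1}+qy^{-k})^{1/w_k}.$$

**(V)** [V, Theorems 4.1 and 4.2, Lemma 4.3]. For $(a,r)=1$, put $g_k(a/r)=r^{-1}\sum_{x\bmod r}e(ax^k/r)$. Then $g_k(a/r)\ll_k r^{-1/k}$, and $|g_k(a/p)|\le(k-1)p^{-1/2}$ for prime $p$. Moreover,
$$\sum_{x\le y}e((a/r+\beta)x^k)=g_k(a/r)\int_0^ye(\beta t^k)\,dt+O_{k,\varepsilon}\big(r^{1/2+\varepsilon}(1+y^k|\beta|)^{1/2}\big).$$

**(E)** Bombieri–Zannier [BoZ]. If $e_1,e_2$ are distinct nonzero integers of absolute value at most $B$, the curve $Y^2=X(X-e_1)(X-e_2)$ has $O_\varepsilon(B^\varepsilon)$ rational points of height at most $B$.

**(Sq)** Baier–Zhao [BaZ]. If $U(\theta)=\sum_{0\le n\le N}u_ne(n\theta)$, then
$$\sum_{q\le Q}\ \sum_{\substack{a\bmod q^2\\(a,q)=1}}|U(a/q^2)|^2\ll_\varepsilon(QN)^\varepsilon(Q^3+NQ^{1/2})\sum|u_n|^2.$$

## 2. Proof of Theorem 3

Let $p\equiv3\pmod4$ be prime. Averaging $P$ over the fractions $a/p$ selects the coefficients with $p\mid n$. Averaging over the fractions $a/p^2$ selects those with $p^2\mid n$. By (2), the two averages are equal. Hence
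$$\sum_{\substack{a\bmod p^2\\p\nmid a}}P(a/p^2)=(p-1)\sum_{a\bmod p}P(a/p)\ge p-1.$$
By the Fejér–Riesz theorem, $P=|U|^2$ with $U$ as in (Sq) and $\sum|u_n|^2=a_0$. Summing over $p\le Q=N^{2/5}$ gives
$$N^{4/5}/\log N\ll N^{6/5+\varepsilon}a_0.\qquad\square$$

## 3. Extremal sets are spread

We prove Theorems 1 and 2 together, with the following parameters.

| Case | $\mathcal H$ | $k$ | $\sigma_0$ | $b$ | $\gamma(p)$ |
|---|---|---|---|---|---|
| S | $\mathcal S$ | $2$ | $4/15$ | $1$ | $1/p$ |
| P | $\mathcal P_k$ | odd, $\ge3$ | $1/(kw_k)$ | $1/k$ | $\min\{p^{-1/k},kp^{-1/2}\}$ |

Fix $0<\sigma<\sigma_0$. Implied constants may depend on $k,\sigma$ and the small parameters chosen below. Since $w_k\ge\max\{4,k\}$, in both cases
$$k\sigma<b,\qquad\sigma(4-b)<b.\tag{3}$$
Extend $\gamma$ completely multiplicatively, and define
$$\rho(q)=\min\{m\ge1:q\mid m^k\},\qquad\Lambda(q)=1/\gamma(\rho(q)).$$
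Both functions are multiplicative, and
$$q^{b/k}\le\rho(q)^b\le\Lambda(q)\le q.\tag{4}$$

Suppose, for a contradiction, that $D(\mathcal H,N)/N^{1-\sigma}$ is unbounded. Then there are arbitrarily large $N$ with
$$D(\mathcal H,L)\le D(\mathcal H,N)(L/N)^{1-\sigma}\qquad(1\le L\le N).\tag{5}$$
Fix such an $N$ and an extremal set $A$. Taking $L=1$ gives $|A|\ge N^{1-\sigma}$. Let $\mu$ be the uniform probability measure on $A$.

Call a nonnegative measure $\nu$ on $\mathbb Z$ **$L$-spread** if it is supported on $L$ consecutive integers and
$$\nu(\{x\})\le L^{\sigma-1},\qquad d\,\nu(c+d\mathbb Z)\le2\rho(d)^{k\sigma}\tag{6}$$
for all $x,c$ and all $d\le L$. In particular, $\nu(\mathbb Z)\le2$.

**Lemma 4.** If $I$ is an interval of $L\le N$ integers, then $\nu=(N/L)^{1-\sigma}\mu|_I$ is $L$-spread.

*Proof.* The first bound follows from $|A|\ge N^{1-\sigma}$. Put $m=\rho(d)$. If $m^k>L$, the first bound gives $d\nu(c+d\mathbb Z)\le2L^\sigma\le2m^{k\sigma}$.

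Suppose $m^k\le L$. Since $m^k\mathcal H\subset\mathcal H$, each class modulo $m^k$ contains at most $D(\mathcal H,\lceil L/m^k\rceil)$ elements of $A\cap I$. By (5), its $\nu$-measure is at most $2m^{-k(1-\sigma)}$. A class modulo $d$ is a union of $m^k/d$ such classes. $\square$

## 4. A large sieve for spread measures

Let $s$ be a multiplicative function with $s(q)\ge q^{c_0}$, where $0<c_0\le1$ is fixed. For $Y\ge1$, let $K_d(Y)$ be the least constant such that
$$d\int_{c+d\mathbb Z}|G|^2\,d\nu\le K_d(Y)\|G\|^2$$
for every $c$ and every $G$ whose frequencies are rational, with denominators $q$ satisfying $(q,d)=1$ and $s(q)\le Y$.

**Lemma 5 (amplification).** Let $0<\tau\le1$ and $1\le Q,Z_0\le L$. Assume:

- (a) $d\nu(c+d\mathbb Z)\ll s(d)^\tau$ for all $c$, whenever $s(d)\le Q$;
- (b) $K_d(Z)\ll(s(d)Z)^\tau$ whenever $Z\ge Z_0$ and $s(d)Z\le Z_0Q$.

Then $K_1(Q)\ll_\varepsilon L^\varepsilon Q^\tau$ for every $\varepsilon>0$.

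*Proof.* Fix $\varepsilon$ and put $H=L^\varepsilon$. Below, $L^{o(1)}$ denotes a quantity that is $O_{\varepsilon,\delta}(L^\delta)$ for every $\delta>0$. For $s(d)\le Q$, write $\mathcal K(d)=K_d(Q/s(d))$. We claim that
$$\mathcal K(d)\le L^{o(1)}\Big(H^{2/c_0}Q^\tau+\max_h\mathcal K(dh)\Big),\tag{7}$$
where $h>H$, $(h,d)=1$ and $s(dh)\le Q$. An empty maximum is zero.

All moduli here are at most $L^{1/c_0}$. Iteration of (7) from $d=1$ therefore stops after $O_\varepsilon(1)$ steps and gives $K_1(Q)\le L^{2\varepsilon/c_0+o(1)}Q^\tau$. So it suffices to prove (7).

Put $Y=Q/s(d)$ and $\nu'=d\,\nu|_{c+d\mathbb Z}$. There are at most $Y^{2/c_0}$ admissible frequencies. If $Y\le H$, then (7) follows from Cauchy–Schwarz and (a).

Otherwise, let $\ell\ge1$ be least with $Y^\ell\ge Z_0$. Then $\ell\le1+1/\varepsilon$ and $Y^\ell\le Z_0Y$, so (b) gives
$$K_d(Y^\ell)\ll s(d)^\tau Y^{\ell\tau}.\tag{8}$$
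Write an admissible $G$ as $\sum_qu_q$, where $u_q$ collects the frequencies with denominator $q$.

*Step 1: random colouring.* Colour the primes independently and uniformly with colours $1,\dots,\ell$. Put
$$\xi_i(p)=\ell\,\mathbf 1[p\text{ has colour }i]-1,\qquad\xi_i(h)=\prod_{p\mid h}\xi_i(p).$$
Write $f\parallel q$ if $f\mid q$ and $(f,q/f)=1$. Expanding $\prod_{p\mid q}((1+\xi_i(p))-\xi_i(p))$ gives
$$1=\sum_{f\parallel q}(-1)^{\omega(f)}\xi_i(f)\prod_{p\mid q/f}(1+\xi_i(p)).$$
Let $v_i(q)$ be the part of this sum with $f\le H$, and put $G_i=\sum_qv_i(q)u_q$. Since $|v_i(q)|\le(2\ell)^{\omega(q)}$, we have $\|G_i\|\le L^{o(1)}\|G\|$. Pointwise,
$$|G|^2\le2\min_i|G_i|^2+2\sum_i|G-G_i|^2.\tag{9}$$

*Step 2: the differences.* Expanding the products in the terms with $f>H$ gives
$$G-G_i=\sum_{h>H}\xi_i(h)\,y(h)\,U_h,\qquad y(h)=\sum_{f\parallel h,\ f>H}(-1)^{\omega(f)},\quad U_h=\sum_{q:\,h\parallel q}u_q.$$
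The expectation of $\xi_i(h)\xi_i(h')$ vanishes unless $h,h'$ have the same prime divisors, in which case it is $(\ell-1)^{\omega(h)}$. The number of $h'\le x$ with the same prime divisors as $h\le x$ is at most
$$x^\delta\prod_{p\mid h}(1-p^{-\delta})^{-1}\ll_\delta x^{2\delta}.$$
Hence, pointwise,
$$\mathbb E|G-G_i|^2\le L^{o(1)}\sum_{h>H}|U_h|^2.$$

On a class $r\bmod h$, the function $U_h$ agrees with a polynomial $U_{h,r}$ whose denominators $q'$ satisfy $(q',dh)=1$ and $s(q')\le Y/s(h)$. Parseval's identity modulo $h$ gives $h^{-1}\sum_r\|U_{h,r}\|^2=\|U_h\|^2$. Splitting into classes modulo $dh$ therefore shows that
$$\int|U_h|^2\,d\nu'\le\mathcal K(dh)\|U_h\|^2.$$
Also $\sum_h\|U_h\|^2=\sum_q2^{\omega(q)}\|u_q\|^2$. Thus
$$\mathbb E\int|G-G_i|^2\,d\nu'\le L^{o(1)}\max_h\mathcal K(dh)\,\|G\|^2.\tag{10}$$

*Step 3: the minimum.* Fix a colouring. If $v_i(q)\ne0$, the part of $q$ composed of primes not of colour $i$ is at most $H$. So
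$$G_i(x)=\sum_\beta e(\beta x)G_{i,\beta}(x),\qquad\sum_\beta\|G_{i,\beta}\|^2=\|G_i\|^2,$$
where $\beta$ takes at most $H^2$ values. The denominators $q'$ of $G_{i,\beta}$ are composed of primes of colour $i$, are coprime to $d$, and satisfy $s(q')\le Y$.

Denominators of different colours are coprime. Each product $\prod_iG_{i,\beta_i}$ is therefore admissible for $K_d(Y^\ell)$, and its norm is $\prod_i\|G_{i,\beta_i}\|$. By Cauchy–Schwarz,
$$\int\prod_i|G_i|^2\,d\nu'\le H^{2\ell}K_d(Y^\ell)\prod_i\|G_i\|^2.$$
The minimum is at most the geometric mean. Hölder's inequality, (a) and (8) now give
$$\int\min_i|G_i|^2\,d\nu'\le L^{o(1)}\nu'(\mathbb Z)^{1-1/\ell}H^2K_d(Y^\ell)^{1/\ell}\|G\|^2\le L^{o(1)}H^2Q^\tau\|G\|^2.$$
Together with (9) and (10), this proves (7). $\square$

To apply Lemma 5 with $s=\Lambda$, we need a saving at one scale.

**Lemma 6.** Take $s=\Lambda$. There are $0<z<1$ and $c>0$ such that $K_1(L^z)\ll L^{z-c}$ for every $L$-spread $\nu$.

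*Proof in case P.* Choose $\sigma<z<\sigma_0$. Since $kw_k\ge\max\{k^2,4k\}$, there is $\delta>0$ with $z\max\{k^2,4k+2\delta\}\le1$. Put $Z=L^z$.

Write $q=q_0q_1$, where $q_0$ contains the primes up to a large constant $p_0$ and $q_1$ contains the others. By (4), $q_0\le\Lambda(q_0)^{k^2}$. Since $\gamma(p)\le kp^{-1/2}$, we can choose $p_0$ so that $q_1\le\Lambda(q_1)^{2k+\delta}$.

Two distinct admissible fractions with the same $q_0$ then differ by at least
$$\frac1{q_0q_1q_1'}\ge\Lambda(q_0)^{-k^2}\big(Z/\Lambda(q_0)\big)^{-4k-2\delta}\ge\frac1L.$$
There are $(\log 2L)^{O(1)}$ choices of $q_0$. Hence (LS) and (6) give $K_1(Z)\le L^{\sigma+o(1)}$, which suffices.

*Proof in case S.* Here $\Lambda=\rho$. Put $z=4/15$, $Z=L^z$ and $V=Z^4/L=L^{1/15}$. Write each admissible frequency in $[0,1)$, with denominator $q$, as $a/m^2$ with $m=\rho(q)\le Z$. Partition $[0,1)$ into $L$ equal intervals.

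We claim that there are $O_\varepsilon(V^4L^\varepsilon)$ ordered quadruples of distinct admissible frequencies $a_i/m_i^2$ lying in a common interval. For such a quadruple put
$$g=\gcd(m_1,\dots,m_4),\qquad n_i=m_i/g,\qquad\Delta_{ij}=a_in_j^2-a_jn_i^2.$$
Then $0<|\Delta_{ij}|\le V/g^2$ for $i\ne j$, and
$$\Delta_{12}\Delta_{34}=\Delta_{13}\Delta_{24}-\Delta_{14}\Delta_{23}.\tag{11}$$
For fixed $g$, the divisor bound leaves $O((V/g^2)^4L^\varepsilon)$ choices for the $\Delta_{ij}$.

Fix these, and put $t=(n_2/n_1)^2$. For $j=3,4$ we have
$$\Delta_{12}(n_j/n_1)^2=\Delta_{1j}t-\Delta_{2j}.$$
Thus $t$ determines the positive primitive vector $(n_i)$. Moreover,
$$X=\Delta_{13}\Delta_{14}t,\qquad Y=\Delta_{12}\Delta_{13}\Delta_{14}\,n_2n_3n_4/n_1^3$$
is a rational point of height $L^{O(1)}$ on
$$Y^2=X(X-\Delta_{14}\Delta_{23})(X-\Delta_{13}\Delta_{24}).$$
The three roots are distinct by (11). So (E) leaves $O(L^\varepsilon)$ choices for $(n_i)$.

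Finally, these data determine $(a_i)$ up to an integer multiple of $(n_i^2)$. As $0\le a_1<g^2n_1^2$, there are at most $g^2$ choices. Summing $g^2(V/g^2)^4$ over $g$ proves the claim.

Put $R=4+VL^{-\sigma/4}$, and call an interval *crowded* if it contains more than $R$ admissible frequencies. By the claim, crowded intervals contain $O(V^4L^\varepsilon/R^3)$ frequencies in total. We bound their contribution by Cauchy–Schwarz, using $\nu(\mathbb Z)\le2$. The other frequencies split into $O(R)$ sets that are $1/L$-separated, and we apply (LS) and (6) to these. Therefore
$$K_1(Z)\ll RL^\sigma+V^4L^\varepsilon/R^3\ll L^{1/15+3\sigma/4+\varepsilon}.$$
Since $\sigma<4/15$, we have $1/15+3\sigma/4<4/15=z$. $\square$

**Proposition 7.** There is $\eta>0$ such that, for every $L$-spread $\nu$ and every $\varepsilon>0$:

1. for $s(q)=q$, we have $K_1(Q)\ll L^\varepsilon Q^{b-\eta}$ when $1\le Q\le L^{1/2}$;
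2. for $s=\Lambda$, we have $K_1(Q)\ll L^\varepsilon Q^{1-\eta}$ when $1\le Q\le L^\eta$.

*Proof.* For part 1, use (3) to choose $\tau<b$ with $k\sigma\le\tau$ and $\sigma(4-\tau)\le\tau$. Put $Z_0=L^{\sigma/\tau}$, so that $Z_0^{4-\tau}\le L$. Applying (LS) inside a class modulo $d$ gives
$$K_d(Z)\ll L^\sigma(1+dZ^2/L).$$
If $Z_0\le Q\le L^{1/2}$, this already yields $K_1(Q)\ll Q^\tau$.

If $Q<Z_0$, we apply Lemma 5. Hypothesis (a) follows from (6). For (b), write $Z=Z_0y$ with $y\ge1$ and $dy\le Q<Z_0$. Then
$$dZ^2/L\le(dy)^2Z_0^2/L\le(dy)^\tau,$$
so $K_d(Z)\ll(dZ)^\tau$, as required.

For part 2, take $c_0=b/k$ and take $z,c$ from Lemma 6. Choose a small $\eta'>0$ and $\tau\in[k\sigma/b,1)$ so that
$$\eta'/c_0+z-c\le\tau(z-\eta').$$
Apply Lemma 5 with $Z_0=L^{z-\eta'}$ and $Q\le L^{\eta'}$. The relevant $d$ satisfy $d\le L^{\eta'/c_0}\le L$, so (a) follows from (4) and (6). For (b), use
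$$K_d(Z)\le dK_1(L^z)\ll Z_0^\tau.$$
Both parts now hold for sufficiently small $\eta$. $\square$

Write $\widehat\mu(\theta)=\sum_x\mu(\{x\})e(\theta x)$.

**Corollary 8.** Let $1\le T\le2N^{2/5}$ and $Q\ge1$, and let $q$ denote the denominator of $\alpha$. Then
$$\sum_{\alpha:\,q\le Q}\int_{-T}^T|\widehat\mu(\alpha+u/N)|^2du\ll N^\varepsilon T^\sigma Q^{b-\eta}\qquad(QT\le4N^{2/5}),\tag{12}$$
$$\sum_{\alpha:\,\Lambda(q)\le Q}\int_{-T}^T|\widehat\mu(\alpha+u/N)|^2du\ll N^\varepsilon T^\sigma Q^{1-\eta}\qquad(Q\le2N^{\eta/2}).\tag{13}$$

*Proof.* Put $L=\lfloor N/(2T)\rfloor$, and let $\mu_j$ be the restriction of $\mu$ to $(j,j+L]$. We have $|\sum_{x\le L}e(\beta x)|\gg L$ for $|\beta|\le T/N$. Parseval's identity thus gives Gallagher's inequality
$$\int_{-T}^T|\widehat\mu(\alpha+u/N)|^2du\ll\frac N{L^2}\sum_{j\in\mathbb Z}|\widehat{\mu_j}(\alpha)|^2.$$
By duality, $\sum_\alpha|\widehat\nu(\alpha)|^2\le K_1(Q)\nu(\mathbb Z)$. Apply this to $\nu=(N/L)^{1-\sigma}\mu_j$, which is $L$-spread by Lemma 4. Since $\sum_j\mu_j(\mathbb Z)=L$, each sum in the corollary is $\ll(N/L)^\sigma$ times the corresponding bound in Proposition 7. The range conditions there hold for large $N$. $\square$

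## 5. The kernels

**Proposition 9.** Let $\zeta>0$ be sufficiently small, $M=\lfloor N^\zeta\rfloor$ and $B=M^{1/10}$. There are a fixed $\sigma_1>\sigma$ and an absolutely convergent series
$$\Phi(\theta)=\sum_{n\in\mathcal H\cup\{0\}}\phi_ne(n\theta),\qquad\phi_0\ll M^2/N,$$
with the following properties. Here $q$ denotes the denominator of $\alpha$.

**(i)** If $q\le B$ and $|u|\le B$, then
$$\Phi(\alpha+u/N)=\mathfrak S(\alpha)\mathfrak J(u)+O(M^{-1/2}),\qquad\operatorname{Re}\big(\mathfrak S(\alpha)\mathfrak J(u)\big)\ge0.$$
The function $\mathfrak J$ is continuous and independent of $N$, and $\mathfrak S(0)=\mathfrak J(0)=1$.

**(ii)** For every $\theta$ and every $\varepsilon>0$,
$$|\Phi(\theta)|\ll N^{-\sigma_1}+N^\varepsilon\sum_{(\alpha,u)}\frac{\min\{\Lambda(q)^{-1},M^3q^{-b}\}}{(1+|u|)^{1/2}}.$$
The sum is over pairs with $\alpha+u/N\equiv\theta\pmod1$ and $q(1+|u|)\le N^{2/5}$.

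### Proof in case S

Put $J=N/M^2$ and $g=g_2^2$, so that $|g(a/r)|\le\min\{1,2/r\}$. Define
$$\Theta(\varphi)=\frac1{\pi J}\sum_{x,y\in\mathbb Z}e(\varphi(x^2+y^2))e^{-(x^2+y^2)/J},\qquad\Phi(\theta)=\frac1M\sum_{m=1}^M\Theta(m^2\theta).$$
Then $\phi_0=1/(\pi J)$. If $(a,r)=1$, $r\le\sqrt J$ and $|\beta|\le1/(r\sqrt J)$, we have
$$\Theta(a/r+\beta)=\frac{g(a/r)}{1-2\pi iJ\beta}+O(J^{-1/2}).\tag{14}$$
To see this, put $w=1/J-2\pi i\beta$. Poisson summation gives
$$\sum_xe(ax^2/r)e^{-wx^2}=\frac1r\sqrt{\frac\pi w}\sum_{j\in\mathbb Z}e^{-\pi^2j^2/(r^2w)}\sum_{x\bmod r}e\Big(\frac{ax^2+jx}r\Big).$$
The inner sums have modulus at most $\sqrt{2r}$. The number $y=\operatorname{Re}(1/(r^2w))$ is at least $1/(1+4\pi^2)$, and $1/(r|w|)=\sqrt{Jy}$. After squaring, the terms involving $j\ne0$ therefore contribute $O(\sqrt{Jy}\,e^{-\pi^2y})=O(\sqrt J)$. This proves (14).

*Property (i).* Apply (14) for each $m$ and use partial summation in $m$. This gives the asymptotic formula, with error $O(B^2/M+J^{-1/2})$ and
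$$\mathfrak S(\alpha)=\frac1q\sum_{m\bmod q}g(m^2\alpha),\qquad\mathfrak J(u)=\int_0^1\frac{dt}{1-2\pi iut^2}.$$
As in [FL], we check that both factors have argument in $[-\pi/4,\pi/4]$.

For $\mathfrak J$, this amounts to $\int_0^v(1-x^2)(1+x^4)^{-1}dx\ge0$ for $v\ge0$. That holds because the integrand changes sign once, from positive to negative, and its integral over $(0,\infty)$ vanishes by the substitution $x\mapsto1/x$.

The sum $\mathfrak S$ factors over prime powers. Let $q=p^j$ and $E=\lceil j/2\rceil$. The $m$ divisible by $p^E$ contribute $p^{-E}$.

- For odd $p$, the other terms are real. Their total modulus is at most $\sum_{0\le i<E}(1-1/p)p^{i-j}<p^{-E}$, so the factor is positive.
- For $p=2$, the other terms are zero or purely imaginary. Their total modulus is at most $\sum_{0\le i<\lfloor j/2\rfloor}2^{i-j}<2^{-E}$.

This proves (i).

*Property (ii).* For each $m$, Dirichlet's theorem gives $m^2\theta=a/r+\beta$ as in (14). Put $u=N\beta/m^2$ and $\alpha=\theta-u/N$. Then $\alpha$ is rational, $r=q/(q,m^2)$, and the main term of (14) is
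$$\ll\frac{(q,m^2)}{q(1+|u|m^2/M^2)}.\tag{15}$$
If $q(1+|u|)>N^{2/5}$, this is $O(M^2N^{-2/5})$. Such terms and the errors in (14) are $O(N^{-1/3})$ for small $\zeta$, so we take $\sigma_1=1/3$.

For any other pair $(\alpha,u)$, we bound its contribution by the average of (15) over all $m\le M$. Comparison with an integral gives, for every $h\ge1$,
$$\frac1M\sum_{m\le M,\ h\mid m}\frac1{1+|u|m^2/M^2}\ll\frac1{h(1+|u|)^{1/2}}.$$
Taking $h=1$ and using $(q,m^2)\le M^2$ gives the second bound in the minimum. For the first, sort $m$ by $d=(q,m^2)$. Then $\rho(d)\mid m$, and
$$\sum_{d\mid q}\frac d{q\rho(d)}\ll\frac{q^\varepsilon}{\rho(q)},$$
because $\rho(q)\le\rho(d)q/d$. Since $\Lambda=\rho$, this proves (ii). $\square$

### Proof in case P

Write $g=g_k$.

*Local factors.* Fix a prime $p$. For $\beta$ with denominator $p^j$, let $U(\beta)$ be the mean of $e(\beta x^k)$ over $x\in\mathbb Z_p^\times$. It is real, because $k$ is odd.

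The $k$th powers in $\mathbb Z_p^\times$ contain $1+p^{v_p(k)+1}\mathbb Z_p$. Hence $U(\beta)=0$ if $j>v_p(k)+1$, and in particular if $j>k$. For $p\nmid k$ and $j\ge1$, this fact and (V) give
$$|U(\beta)|\le\frac{1+(k-1)\sqrt p}{p-1}.\tag{16}$$

For $0<t<1$, put $A_t(\beta)=(1-t)\sum_{i\ge0}t^iU(p^{ki}\beta)$. Then $A_t(0)=1$. For $j\ge1$ and $E=\lceil j/k\rceil$,
$$A_t(\beta)=t^{E-1}\big(t+(1-t)U(p^{k(E-1)}\beta)\big).\tag{17}$$

We claim that $A_{\gamma(p)}\ge0$. If $p\mid k$, this follows from $\gamma(p)\ge1/2$ and $U\ge-1$. If $p\nmid k$, then by (16) it suffices to check
$$\gamma(p)\ge\frac{1+(k-1)\sqrt p}{p+(k-1)\sqrt p}.$$
The right side is at most $kp^{-1/2}$. It is also at most $p^{-1/k}$, because the arithmetic–geometric mean inequality gives
$$1+(k-1)\sqrt p\le\sum_{i=0}^{k-1}p^{i/k}=\frac{p-1}{p^{1/k}-1}.$$
This proves the claim.

Next, $g(\beta)=A_{1/p}(\beta)$. For all $p$ and $j\ge1$ we have $|U(\beta)|\le2kp^{-1/2}$. Since $\gamma(p)\ge p^{-1/2}$, formula (17) yields
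$$|g(\beta)|\le(2k+1)\gamma(p)^{\lceil j/k\rceil}\qquad(j\ge0).\tag{18}$$

*The kernel.* By Möbius inversion there are real numbers $\lambda_1,\dots,\lambda_M$ with
$$\sum_{m\le M,\ d\mid m}\lambda_m=\gamma(d)\quad(d\le M),\qquad\sum_m|\lambda_m|\le M^2.$$
Put $X=N^{1/k}$ and $\psi(t)=2kt^{k-1}(1-t^k)$, and define
$$\Phi(\theta)=\sum_{m\le M}\lambda_m\frac mX\sum_{\substack{1\le n\le X\\m\mid n}}\psi(n/X)e(\theta n^k).$$
Here $\phi_0=0$. If $q(1+|u|)\le2X$, then (V) and partial summation give
$$\Phi(\alpha+u/N)=\mathfrak S(\alpha)\mathfrak J(u)+O(M^3X^{-1/2+\varepsilon}),\tag{19}$$
where
$$\mathfrak S(\alpha)=\sum_{m\le M}\lambda_mg(m^k\alpha),\qquad\mathfrak J(u)=2\int_0^1(1-v)e(uv)\,dv.$$
We have $\operatorname{Re}\mathfrak J(u)=(\sin(\pi u)/\pi u)^2\ge0$ and $\mathfrak J(u)\ll(1+|u|)^{-1}$. Since $m^k\alpha$ has denominator at least $q/M^k$, (V) also gives $\mathfrak S(\alpha)\ll M^3q^{-1/k}$.

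Write $\alpha=\sum_{p\mid q}\alpha_p$, where $\alpha_p$ has $p$-power denominator. Put $F_p(i)=g(p^{ki}\alpha_p)$ for $i\ge0$, and $F_p(-1)=0$. Then $g(m^k\alpha)=\prod_{p\mid q}F_p(v_p(m))$, and $F_p(i)=1$ for $i\ge v_p(\rho(q))$. Telescoping each factor gives
$$\mathfrak S(\alpha)=\sum_{\substack{d\mid\rho(q)\\d\le M}}\gamma(d)\prod_{p\mid q}\big(F_p(v_p(d))-F_p(v_p(d)-1)\big).\tag{20}$$
By (18), each term has modulus at most $(4k+2)^{\omega(q)}\gamma(\rho(q))$. Hence $\mathfrak S(\alpha)\ll q^\varepsilon/\Lambda(q)$.

*Property (i).* If $q\le B$, the condition $d\le M$ in (20) is automatic, so the sum factors. Its factor at $p$ is
$$(1-\gamma(p))\sum_{i\ge0}\gamma(p)^iA_{1/p}(p^{ki}\alpha_p)=(1-1/p)\sum_{i\ge0}p^{-i}A_{\gamma(p)}(p^{ki}\alpha_p)\ge0.$$
Thus $\mathfrak S(\alpha)\ge0$. Also $\mathfrak S(0)=\gamma(1)=1$, and (i) follows from (19).

*Property (ii).* By Dirichlet's theorem, $\theta=\alpha+u/N$ with $q\le X^{k-1}$ and $|u|\le X/q$. If $q\le X$, use (19) and the two bounds for $\mathfrak S$.

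If $q>X$, write $m\mathbf 1[m\mid n]=\sum_{j\bmod m}e(jn/m)$. Then (W) and partial summation give
$$\Phi(\theta)\ll M^3X^{-1/w_k+\varepsilon}\le M^3N^{-\sigma_0+\varepsilon}.$$
Here we used that the right side of (W) increases with $y$, since $w_k\ge k$. For small $\zeta$, this proves (ii) with $\sigma_1=(\sigma+\sigma_0)/2$. $\square$

## 6. Proof of Theorems 1 and 2

Take $\eta$ from Proposition 7. Then fix $\zeta<\eta^2/10$ small enough for Proposition 9. Since $A-A$ avoids $\mathcal H$,
$$N\int_0^1|\widehat\mu(\theta)|^2\Phi(\theta)\,d\theta=\frac{N\phi_0}{|A|}\ll M^2N^{\sigma-1}=o(1).\tag{21}$$
We show that the real part of the left side is bounded below by a positive constant.

Let $\mathfrak M$ be the union of the disjoint arcs $\{\alpha+u/N:|u|\le B\}$ with $q\le B$. On $\mathfrak M$, the main term in (i) has nonnegative real part. For $\alpha=0$ and $|u|$ less than a small constant, both $|\widehat\mu(u/N)|$ and $\operatorname{Re}\mathfrak J(u)$ exceed $1/2$. Hence
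$$N\operatorname{Re}\int_{\mathfrak M}|\widehat\mu|^2\Phi\ge c-O(B^3M^{-1/2})=c-o(1)\tag{22}$$
for a fixed $c>0$.

Outside $\mathfrak M$ we use (ii). By Parseval's identity, its first term contributes
$$\ll N^{1-\sigma_1}/|A|\le N^{\sigma-\sigma_1}=o(1).$$
Its second term contributes
$$\ll N^\varepsilon\sum_\alpha\int\frac{\min\{\Lambda(q)^{-1},M^3q^{-b}\}}{(1+|u|)^{1/2}}|\widehat\mu(\alpha+u/N)|^2\,du.\tag{23}$$
Here $q(1+|u|)\le N^{2/5}$, and at least one of $q$ and $|u|$ exceeds $B$. Split into dyadic ranges $T/2<1+|u|\le T$, and distinguish two kinds of terms.

**Terms with $\Lambda(q)\le N^{\eta/2}$.** By (13), a dyadic range $Q/2<\Lambda(q)\le Q$ contributes
$$\ll N^{2\varepsilon}Q^{-\eta}T^{\sigma-1/2}.$$
By (4), either $Q\ge B^{b/k}$ or $T\ge B$. Since $\sigma<1/2$, the contribution is $O(N^{2\varepsilon-c'})$, with $c'>0$ independent of $\varepsilon$.

**Terms with $\Lambda(q)>N^{\eta/2}$.** By (4), these have $q>N^{\eta/2}$. By (12), a dyadic range $Q/2<q\le Q$ contributes
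$$\ll N^{2\varepsilon}M^3Q^{-\eta}\ll N^{2\varepsilon+3\zeta-\eta^2/2}.$$

There are $O(\log^2N)$ ranges in total. Choosing $\varepsilon$ small enough makes (23) equal to $o(1)$. For large $N$, estimates (21) and (22) are then contradictory.

Therefore $D(\mathcal H,N)\ll N^{1-\sigma}$ for every $\sigma<\sigma_0$. This proves Theorems 1 and 2. $\square$
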